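\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\begin{document}

\begin{center}
{\Large\bf Phase Transitions in the One-dimensional\\[1mm]
Coulomb Gas via Integration by Parts}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We consider a chain of charges on an interval, with Coulomb repulsion between
nearest neighbours and a constant external force. Turova described five
asymptotic regimes for the means and the variances of the spacings. We give a
short proof of her theorem. Integration by parts and the negative correlation
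of the spacings yield explicit bounds, valid for every force and temperature,
from which all five regimes follow by comparing sums with integrals. No limit
theorem is used. Most of the error terms are improved. Three formulas of the
2016 statement are false as printed; we show this and prove their corrected
forms.
\end{abstract}

\section{Introduction}

Malyshev \cite{M} studied $N+1$ equal charges on an interval, where each charge
repels its nearest neighbours and all are pushed towards one end by a force
$F=F(N)$. He found that the ground state changes its form when $F$ crosses a
critical value of order $N$. The Gibbs distribution at positive temperature was
analysed by Malyshev and Zamyatin \cite{MZ} for $F=0$, and by Turova
\cite{T,TJ} in the presence of the force. The main theorem of \cite{T} gives
the means and the variances of the spacings in five ranges of $F$.

These works follow the approach of Diaconis and Freedman \cite{DF}. The
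spacings are written as independent variables conditioned on their sum, and the
variables are exponentially tilted. In \cite{T} the tilt is determined from
asymptotics of Bessel functions. A local central limit theorem is then proved
for subcritical forces, and separate concentration arguments treat the other
cases. The journal version \cite{TJ} also rests on a conditional central limit
theorem, and so does the extension in \cite{T2} to second neighbours at $F=0$.

Here we work with the Gibbs distribution itself, and one argument covers all
forces. Let $X_k$ be the spacings. We observe that the numbers
$\mu_k=(\E X_k^{-2})^{-1/2}$ satisfy \emph{exactly} the equations of force
balance that hold for the ground state in \cite{M}. A single covariance
inequality, applied to the functions $x^3$, $x^4$ and $-1/x$, then compares
$\E X_k$ with $\mu_k$ and $\Var X_k$ with $\mu_k^3/(2\beta)$, where $\beta$ is
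the strength of the repulsion. It remains to find one unknown, $\mu_1$, from
the length of the interval.

The tools are classical. The integration by parts is that of the virial theorem
and of Stein's method, and our lower bound for the variance is the
Cram\'er--Rao argument. Negative dependence of log-concave variables given
their sum goes back to Efron \cite{E} and to Joag-Dev and Proschan \cite{JP};
Cator and Ferrari \cite{CF} recently used Efron's theorem to prove a Gibbs
conditioning principle. Our intermediate bound
$\Var X_k\le \E X_k^3/(2\beta)$ is an instance of the Brascamp--Lieb inequality
\cite{BL}. We prove all that we need of these. The only result we quote is that
\emph{a convolution of integrable log-concave functions on $\mathbb R$ is
log-concave} \cite{P}.

\section{Model}

Let $N\ge3$, $\beta>0$ and $F\ge 0$. The charges are placed at
$0=Y_0<Y_1<\dots<Y_N=1$, and $(Y_1,\dots,Y_{N-1})$ has density proportional to
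$e^{-U}$, where
\[
U(\bar y)=\sum_{k=1}^N\frac{\beta}{y_k-y_{k-1}}+F\sum_{k=1}^N y_k .
\]
(A negative force gives the mirror image of this model.) We number the spacings
from the right end:
\[
X_k=Y_{N-k+1}-Y_{N-k},\qquad 1\le k\le N .
\]
Since $\sum_k Y_k=\sum_k kX_k$, the vector $\bar X=(X_1,\dots,X_N)$ has density
\begin{equation}\label{rho}
\rho(\bar x)=\frac1Z\prod_{k=1}^N f_k(x_k),\qquad
f_k(x)=e^{-\beta/x-Fkx}\,\mathbf 1_{(0,1)}(x),
\end{equation}
with respect to Lebesgue measure on the hyperplane $x_1+\dots+x_N=1$. Thus our
$\E X_k$ and $\Var X_k$ are the quantities written in \cite{T} as conditional
means and variances given $\sum_i X_i=1$. All positive and negative moments of
$X_k$ are finite.

\section{Results}

We fix $\beta$ and let $N\to\infty$. All estimates are uniform in $k$. We write
$g=\Theta(h)$ if $ch\le g\le Ch$ for some constants $0<c<C$ and all large $N$.
Set
\begin{equation}\label{ak}
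a_k=\sqrt{1+\Big(\frac kN-\frac12\Big)\frac{F}{\beta N}
+\frac{F^2}{16\beta^2N^2}}\ .
\end{equation}

\begin{theo}\label{T1}
The spacings have the following asymptotics, the critical force being
$F_{cr}=4\beta N$.

\medskip\noindent
(a) If $F=o(N)$, then for $1\le k\le N$
\begin{align*}
\E X_k&=\frac1N\left(1-\frac{F}{2\beta N}\Big(\frac kN-\frac12\Big)\right)
\left(1+O\Big(\frac{F^2}{N^2}\Big)+O\Big(\frac1N\Big)\right),\\
\Var X_k&=\frac1{2\beta N^3}\left(1+O\Big(\frac{1+F}{N}\Big)\right).
\end{align*}

\noindent
(b) If $F=F_0N$ with a constant $F_0<4\beta$, then for $1\le k\le N$
\begin{equation}\label{sub}
\E X_k=\frac{1+O(1/N)}{a_kN},\qquad
\Var X_k=\frac{1+O(1/N)}{2\beta a_k^3N^3}.
\end{equation}

\noindent
(c) If $F=4\beta N$, there are numbers $\theta_N\in[2,3]$ such that for
$1\le k\le N$
\[
\E X_k=\frac1{\sqrt{4kN-\theta_NN}}+O\Big(\frac1{kN}\Big),\qquad
\Var X_k=O\big((kN)^{-3/2}\big).
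\]

\noindent
(d) If $F=F_0N$ with a constant $F_0>4\beta$, then
\[
\E X_1=1-\sqrt{\frac{4\beta}{F_0}}+O(N^{-1/2}),\qquad
\Var X_1=O(N^{-3/2}),
\]
and for any fixed real $\lambda_0$ and $2\le k\le N$
\[
\E X_k=\sqrt{\frac{\beta}{(k-1)F_0N+\lambda_0}}+O\Big(\frac1{kN}\Big),\qquad
\Var X_k=O\big((kN)^{-3/2}\big).
\]

\noindent
(e) If $F/N\to\infty$, then $\Var X_1=O(F^{-3/2})$ and
\begin{equation}\label{strong}
\E X_1=1-\sqrt{\frac\beta F}\,\sum_{j=1}^{N-1}\frac1{\sqrt j}
+O\Big(\frac{\log N}{F}\Big)
=1-\sqrt{\frac{4\beta N}{F}}+\Theta(F^{-1/2}).
\end{equation}
\end{theo}

So the chain is asymptotically uniform in case (a), and has a non-uniform
profile on the scale $1/N$ in case (b). In case (c) the first spacings grow to
order $N^{-1/2}$. In case (d) the first spacing occupies a positive fraction of
the interval, and in case (e) almost all of it.

\begin{rem}\label{R1}
We compare Theorem \ref{T1} with Theorem 3.1 of the 2016 preprint \cite{T}; we
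make no claim about the wording of the journal version. Three formulas of the
preprint have to be corrected.

1. In part (b) of \cite{T}, $a_k$ is defined as the reciprocal of (\ref{ak}).
This is a misprint: it contradicts (\ref{sub}) when $F_0>0$, and the
computation in the proof in \cite{T} leads to (\ref{ak}).

2. Part (c) of \cite{T} has $\E X_k=(4kN+\Theta(N))^{-1/2}+O(N^{-2/3})$. The
term of order $N$ is in fact negative. A positive term would give
$\E X_1\le(4N)^{-1/2}+O(N^{-2/3})$, whereas
$\E X_1\ge(2N)^{-1/2}+O(1/N)$ by Theorem \ref{T1}(c).

3. Part (e) of \cite{T} has $\E X_1=1-\sqrt{4\beta N/F}+O(F^{-2/3})$. By
(\ref{strong}) the remainder is of exact order $F^{-1/2}$. The accuracy
$O(F^{-2/3})$ does hold once $2\sqrt N$ is replaced by $\sum_{j<N}j^{-1/2}$,
since $\log N=O(F^{1/3})$.

All other estimates of that theorem follow from Theorem \ref{T1} as they stand.
The relative errors $\log N/\sqrt N$ in (a) and (b) become $1/N$. The errors
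$N^{-2/3}$ in (c) and $(kN)^{-3/4}\log N$ in (d) become $1/(kN)$. The bound
$N^{-3/4}$ for $\Var X_1$ in (d) becomes $N^{-3/2}$. Finally, \cite{T} uses in
(d) a particular constant $\lambda_0(\beta,F_0)$, which is covered because our
$\lambda_0$ is arbitrary.
\end{rem}

\section{Proof of Theorem \ref{T1}}

We first prove bounds that hold for all $N\ge3$, $\beta>0$ and $F\ge0$. Put
\[
P_k=\frac{\beta}{X_k^{2}}-Fk .
\]
By a \emph{test function} we mean a polynomial in the variables and their
reciprocals.

\begin{lem}\label{L1}
Let $v\in\mathbb R^N$ with $\sum_i v_i=0$. For any test function $G$,
\begin{equation}\label{ibp}
\E\,\partial_vG(\bar X)=-\E\Big[G(\bar X)\sum_{i=1}^N v_iP_i\Big].
\end{equation}
\end{lem}

\noindent{\bf Proof.}
The factors $e^{-\beta/x_i}$ vanish to infinite order at $x_i=0$. Hence
$G\rho$, extended by zero outside the open simplex, is smooth and compactly
supported on the hyperplane $\sum_i x_i=1$. The vector $v$ is tangent to this
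hyperplane, so $\int\partial_v(G\rho)=0$. Since
$\partial_v\rho=\rho\sum_iv_i(\beta x_i^{-2}-Fi)$, this is (\ref{ibp}).
\hfill$\Box$

\medskip
The next lemma is a special case of the negative association proved in
\cite{JP}. We include the standard two-point argument (cf.\ Lehmann \cite{L}).

\begin{lem}\label{L2}
If $j\ne k$ and the test functions $g,h$ are increasing on $(0,1)$, then
$\Cov(g(X_j),h(X_k))\le0$.
\end{lem}

\noindent{\bf Proof.}
The density $p(x,y)$ of $(X_j,X_k)$ is proportional to
$f_j(x)f_k(y)H(1-x-y)$, where $H$ is the convolution of the functions $f_i$,
$i\ne j,k$. Each $f_i$ is log-concave, and therefore so is $H$.

Let $x<x'$ and $y<y'$. The points $1-x-y'$ and $1-x'-y$ lie between $1-x'-y'$
and $1-x-y$, and the two pairs have the same sum. Log-concavity of $H$ thus
gives
\[
D:=p(x,y)p(x',y')-p(x,y')p(x',y)\le0 .
\]
Writing the covariance with two independent copies of $(X_j,X_k)$, we find that
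it equals
\[
\int_{x<x',\ y<y'}\big(g(x')-g(x)\big)\big(h(y')-h(y)\big)\,D
\ dx\,dx'\,dy\,dy'\le0 .\qquad\Box
\]

\begin{prop}\label{P1}
Let $\mu_k=(\E X_k^{-2})^{-1/2}$. For $1\le k\le N$,
\begin{gather}
\mu_k^{-2}=\mu_1^{-2}+(k-1)F/\beta,\label{balance}\\
\mu_k\le\E X_k\le\mu_k(1+3\mu_k/\beta),\label{mean}\\
\Var X_k\le\frac{\mu_k^3}{2\beta}\,(1+3\mu_k/\beta)^3,\label{upper}
\end{gather}
and for every $v\in\mathbb R^N$ with $\sum_iv_i=0$,
\begin{equation}\label{lower}
v_k^2\le2\beta\,(\Var X_k)\sum_{i=1}^Nv_i^2\,\mu_i^{-3}(1+\mu_i/\beta).
\end{equation}
\end{prop}

\noindent{\bf Proof.}
Fix $j\ne k$ and let $v=e_k-e_j$, where $e_i$ are the coordinate vectors. With
$G=1$, formula (\ref{ibp}) gives $\E P_j=\E P_k$, which proves (\ref{balance}).
With $G=g(x_k)$, for an increasing test function $g$, it then gives
\[
\E g'(X_k)=\E\big[g(X_k)(P_j-P_k)\big]
=\Cov(g(X_k),P_j)-\Cov(g(X_k),P_k).
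\]
Since $P_j$ is a decreasing function of $X_j$, the first covariance is
nonnegative by Lemma \ref{L2}. Writing $X=X_k$ and $\mu=\mu_k$, we obtain the
basic inequality
\begin{equation}\label{key}
\beta\,\E\big[g(X)(\mu^{-2}-X^{-2})\big]\le\E g'(X).
\end{equation}
We apply it three times.

\emph{Take $g(x)=x^3$}, and let $\nu=(\E X^3)^{1/3}$. By Jensen's inequality
$\mu\le\E X\le\nu$ and $\E X^2\le\nu^2$, so (\ref{key}) yields
$\beta(\nu^3\mu^{-2}-\nu)\le3\nu^2$. Hence
\begin{equation}\label{nu}
\nu-\mu\le\frac{\nu^2-\mu^2}{\nu}\le\frac{3\mu^2}{\beta},
\end{equation}
which proves (\ref{mean}).

\emph{Take $g(x)=x^4-\mu^4$}. For $x>0$,
\[
(x^4-\mu^4)(\mu^{-2}-x^{-2})
=(x-\mu)^2\cdot\frac{(x+\mu)^2}{x\mu}\cdot\frac{x^2+\mu^2}{x\mu}
\ge8(x-\mu)^2 .
\]
So (\ref{key}) yields $8\beta\Var X\le8\beta\,\E(X-\mu)^2\le4\nu^3$. Together
with (\ref{nu}) this proves (\ref{upper}).

\emph{Take $g(x)=-1/x$}. Then (\ref{key}) reads
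$\beta(\E X^{-3}-\mu^{-2}\E X^{-1})\le\mu^{-2}$. As $\E X^{-1}\le\mu^{-1}$, we
get
\begin{equation}\label{neg}
\E X_k^{-3}\le\mu_k^{-3}(1+\mu_k/\beta).
\end{equation}

Finally, let $v$ be any vector with zero sum and put $W=\sum_iv_iP_i$. Formula
(\ref{ibp}), with $G(\bar X)=X_k-\E X_k$ and with $G(\bar X)=W$, gives
\[
v_k=-\E\big[(X_k-\E X_k)W\big],\qquad
\E W^2=2\beta\sum_iv_i^2\,\E X_i^{-3}.
\]
Now (\ref{lower}) follows from the Cauchy--Schwarz inequality and (\ref{neg}).
\hfill$\Box$

\medskip
Since $\sum_k\E X_k=1$, summing (\ref{mean}) gives
\begin{equation}\label{length}
1-\frac3\beta\sum_{k=1}^N\mu_k^2\ \le\ \sum_{k=1}^N\mu_k\ \le\ 1 .
\end{equation}
In particular $1\ge\mu_1\ge\dots\ge\mu_N$, by (\ref{balance}). It remains to
locate $\mu_1$ in each phase.

\subsection*{Subcritical phase.}

Assume that $F\le(4\beta-\delta)N$ for a fixed $\delta>0$. This covers (a) and
(b). Let
\[
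I=\int_0^{N-1}\frac{ds}{\sqrt{\mu_1^{-2}+sF/\beta}}
=\frac{2(N-1)}{\mu_N^{-1}+\mu_1^{-1}} .
\]
The integrand is nonincreasing, so $\sum_k\mu_k-\mu_1\le I\le\sum_k\mu_k$. Also
$\sum_k\mu_k^2\le\mu_1\sum_k\mu_k\le\mu_1$. Hence (\ref{length}) gives
\begin{equation}\label{I}
1-(1+3/\beta)\mu_1\le I\le1 .
\end{equation}
We have $\mu_N^{-1}+\mu_1^{-1}=2(N-1)/I$, and so
$\mu_N^{-1}-\mu_1^{-1}=FI/(2\beta)$ by (\ref{balance}). Subtracting,
\begin{equation}\label{mu1}
\mu_1^{-1}=\frac{N-1}{I}-\frac{FI}{4\beta}.
\end{equation}
As $I\le1$, the right side is at least $\delta N/(4\beta)-1$. Thus
$\mu_1=O(1/N)$, and $I=1+O(1/N)$ by (\ref{I}). Now (\ref{mu1}) gives
$\mu_1^{-1}=N-F/(4\beta)+O(1)$, and (\ref{balance}) becomes
\[
\mu_k^{-2}=\Big(N-\frac F{4\beta}\Big)^2+\frac{kF}{\beta}+O(N)
=a_k^2N^2+O(N).
\]
Here $\delta/(4\beta)\le a_k\le2$, so $\mu_k=(1+O(1/N))/(a_kN)$.

The mean in (\ref{sub}) now follows from (\ref{mean}), and the upper bound for
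the variance from (\ref{upper}). For the lower bound, use (\ref{lower}) with
$v_k=1$ and $v_i=-1/(N-1)$ for $i\ne k$. The terms with $i\ne k$ add up to
$O(N^2)$, so the whole sum is $\mu_k^{-3}(1+O(1/N))$. This proves (\ref{sub})
for all $F\le(4\beta-\delta)N$, and in particular part (b). Part (a) follows
because, for $F=o(N)$,
\[
\frac1{a_k}=1-\frac F{2\beta N}\Big(\frac kN-\frac12\Big)
+O\Big(\frac{F^2}{N^2}\Big).
\]

\subsection*{Critical phase.}

Let $F=4\beta N$ and put $t=1/(4N\mu_1^2)$. By (\ref{balance}),
$\mu_k=(4N(k-1+t))^{-1/2}$. Since
$2\sqrt N=\sum_{j=0}^{N-1}2(\sqrt{j+1}-\sqrt j)$, we have
\begin{equation}\label{crit}
2\sqrt N\Big(\sum_{k=1}^N\mu_k-1\Big)
=\sum_{j=0}^{N-1}\left(\frac1{\sqrt{j+t}}-\frac2{\sqrt j+\sqrt{j+1}}\right).
\end{equation}
Note that
\[
j+\frac14\le\Big(\frac{\sqrt j+\sqrt{j+1}}2\Big)^2\le j+\frac12 .
\]
If $t<1/4$, every term on the right of (\ref{crit}) is positive, contrary to
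(\ref{length}). So $t\ge1/4$. Then $\mu_k^2\le1/(kN)$, and (\ref{length}) shows
that the left side of (\ref{crit}) is $O(\log N/\sqrt N)$. If $t>1/2$, every
term on the right is negative and the first is less than $\sqrt2-2$, which is
impossible for large $N$.

Therefore $1/4\le t\le1/2$ for large $N$, that is,
$\mu_k=(4kN-\theta_NN)^{-1/2}$ with $\theta_N=4(1-t)\in[2,3]$. Part (c) follows
from (\ref{mean}) and (\ref{upper}).

\subsection*{Supercritical phase.}

Assume that $F\ge(4\beta+\delta)N$ for a fixed $\delta>0$. This covers (d) and
(e). Put $b_j=\sqrt{\beta/(jF)}$ for $1\le j\le N-1$. By (\ref{balance}),
\begin{equation}\label{b}
\mu_{j+1}=b_j\,(1+b_j^2\mu_1^{-2})^{-1/2}\le b_j .
\end{equation}
Comparison with an integral gives
\begin{equation}\label{sums}
2\sqrt N-2\le\sum_{j=1}^{N-1}\frac1{\sqrt j}\le2\sqrt N-1,\qquad
\sum_{j=1}^{N-1}b_j^2=O\Big(\frac{\log N}F\Big).
\end{equation}
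Hence, using (\ref{mean}) for each spacing,
\[
(1+3/\beta)\mu_1\ \ge\ \E X_1=1-\sum_{j=1}^{N-1}\E X_{j+1}
\ \ge\ 1-\sqrt{\frac{4\beta}{4\beta+\delta}}-o(1).
\]
So $\mu_1^{-2}=O(1)$, and (\ref{b}) gives $\mu_{j+1}=b_j+O(b_j^3)$. By
(\ref{mean}) and (\ref{upper}),
\begin{equation}\label{sup}
\E X_{j+1}=b_j+O(b_j^2),\qquad\Var X_{j+1}=O(b_j^3).
\end{equation}
This proves the statements of (d) for $k=j+1\ge2$, because adding a constant
$\lambda_0$ to $jF$ changes $b_j$ by $O(b_j^3)$.

Now use $X_1=1-\sum_{k\ge2}X_k$. Summing the means in (\ref{sup}) gives the
first equality in (\ref{strong}). The second follows from (\ref{sums}), as
$\log N/F=o(F^{-1/2})$. For $F=F_0N$ this is the formula for $\E X_1$ in (d).
Finally, the spacings are negatively correlated by Lemma \ref{L2}, so
\[
\Var X_1\le\sum_{k=2}^N\Var X_k
=O\Big(F^{-3/2}\sum_{j\ge1}j^{-3/2}\Big)=O(F^{-3/2}).
\]
This completes (d) and (e), and with them the proof of Theorem \ref{T1}.
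\hfill$\Box$

\begin{rem}
The variance bounds in (c), (d) and (e) have the exact order. Indeed, for
$k\ge2$, inequality (\ref{lower}) with $v=e_k-e_1$ shows that both $\Var X_k$
and $\Var X_1$ are at least $\mu_k^3/(4(\beta+1))$.
\end{rem}

\end{document}
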